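\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\Omega_{\mathrm r}}
\newcommand{\pf}[1]{\noindent\textbf{#1.}\quad}
\newcommand{\eop}{~$\blacksquare$\bigskip}

\begin{document}

\title{Radial solutions with prescribed nodes for singular or vanishing potentials: the sharp Ambrosetti--Rabinowitz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite energy solutions of
\[
-\triangle u+V(|x|)u=K(|x|)f(u)\quad\text{in }\Omega\subseteq\R^N,\ N\ge3,
\]
where $\Omega$ is a radial domain and the potentials may be irregular, unbounded or vanishing. Badiale, Guida and Rolando found a nonnegative radial solution under power type bounds on $K/V^\beta$ and the Ambrosetti--Rabinowitz condition $\theta F(t)\le f(t)t$ with $\theta>2$. We prove that $\theta=2$ suffices if $F(t)/t^2\to+\infty$, and that no $\theta<2$ does. We obtain two radial solutions with exactly $k$ nodes for every $k\geq0$, without oddness of $f$ or monotonicity of $f(t)/t$. The power type bounds are replaced by one explicit condition, which for pure powers is equivalent to the compactness of the underlying embedding.
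\end{abstract}

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\ge3$, be a rotation invariant domain, and let $\Or$ be the open interval formed by the positive radii of its points. We are concerned with the radial solutions of
\begin{equation}
\left\{\begin{array}{l}
-\triangle u+V(|x|)u=g(|x|,u)\quad\text{in }\Omega,\medskip\\
u\in H^1_{0,V}(\Omega):=\left\{u\in D^{1,2}_0(\Omega):\int_\Omega V(|x|)u^2dx<\infty\right\}.
\end{array}\right.\tag*{$(P)$}
\end{equation}
On the linear part we make the same assumption as in \cite{BGR2}:
\begin{itemize}
\item[$(\mathbf V)$] $V:\Or\to[0,+\infty)$ is measurable, and integrable on some open interval.
\end{itemize}
The energy space carries the inner product $(u\mid v):=\int_\Omega(\nabla u\cdot\nabla v+Vuv)\,dx$, with norm $\|\cdot\|$. By a \emph{solution} we mean an element $u$ of this space such that
\begin{equation}\label{weak}
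g(|x|,u)v\in L^1(\Omega)\quad\text{and}\quad(u\mid v)=\int_\Omega g(|x|,u)v\,dx\qquad\forall v\in H^1_{0,V}(\Omega).
\end{equation}
Radial functions are identified with their profiles.

Problem $(P)$ describes standing waves of Schr\"odinger and Klein--Gordon equations. For radial potentials that blow up or decay at zero and at infinity, its study has been based on weighted compact embeddings \cite{SWW,BM,BGR1}. From these, Badiale, Guida and Rolando \cite[Theorem 1]{BGR2} derived a nonnegative radial solution in the model case
\[
g(|x|,u)=K(|x|)f(u),
\]
which we denote by $(P_0)$. They assume power type bounds on $K/V^\beta$, a double-power bound on $f$, and the condition of Ambrosetti and Rabinowitz \cite{AR}: $\theta F(t)\le f(t)t$ with $\theta>2$, where $F(t):=\int_0^tf$. Our aim is to weaken each of these hypotheses and to strengthen the conclusion. General nonlinearities $g$ are treated in Section \ref{S:gen}.

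Throughout this section we assume $(\mathbf V)$ and:
\begin{itemize}
\item[$(\mathbf K)$] $K:\Or\to(0,+\infty)$ belongs to $L^1_{\mathrm{loc}}(\Or)$;
\item[$(\mathbf f)$] $f:\R\to\R$ is continuous and $f(t)=o(t)$ as $t\to0$.
\end{itemize}
We fix a maximal open interval $J=(a,b)\subseteq\Or$ on which $V$ is locally integrable. Thus $J=\Or$ whenever $V\in L^1_{\mathrm{loc}}(\Or)$. For $r\in J$ and $\tau>0$ we put
\begin{gather*}
d(r):=\max\left\{\ell>0:\ 2\ell\le\min\{r-a,b-r\},\ \ \ell\int_{r-\ell}^{r+\ell}V(\rho)\,d\rho\le1\right\},\\
\nu(r):=\left(d(r)\,r^{1-N}\right)^{1/2},\qquad f^*(\tau):=\sup_{0<|t|\le\tau}\left|\frac{f(t)}t\right|.
\end{gather*}
The potentials and the growth of $f$ are tied by a single requirement:
\begin{itemize}
\item[$(\mathbf{VKf})$] for every $M>0$, both as $r\to a^+$ and as $r\to b^-$,
\[
f^*(M\nu(r))\;d(r)\int_{r-d(r)/2}^{r+d(r)/2}K(\rho)\,d\rho\longrightarrow0.
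\]
\end{itemize}
The superlinearity of $f$ is expressed by the following conditions:
\begin{itemize}
\item[$(\mathbf F_\infty)$] $F(t)/t^2\to+\infty$ as $|t|\to\infty$;
\item[$(\mathbf F_1)$] $2F(t)\le f(t)t$ for all $t\in\R$;
\item[$(\mathbf F_2)$] $K(|\cdot|)\in L^1(\Omega)$ and $\inf_{t\in\R}\left(f(t)t-2F(t)\right)>-\infty$.
\end{itemize}

\begin{theorem}\label{T:main}
Assume $(\mathbf{VKf})$, $(\mathbf F_\infty)$ and one of $(\mathbf F_1)$, $(\mathbf F_2)$. Then for every integer $k\ge0$ problem $(P_0)$ has two radial solutions $u_k^+,u_k^-$ with the following properties. They vanish for $|x|\notin J$, they are of class $C^1$ on $J$, and each has exactly $k$ zeros in $J$, all simple. Moreover $u_k^-<0<u_k^+$ in a right neighbourhood of $a$.
\end{theorem}

To compare this with \cite{BGR2}, define
\[
E(\alpha,\beta,\gamma,q):=4\alpha+2(1-2\beta)\gamma+4(N-1)-(2N-2-\gamma)q .
\]

\begin{corollary}\label{C:power}
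Let $\Omega=\R^N$ and $|f(t)|\le C\min\{|t|^{q_1-1},|t|^{q_2-1}\}$ with $q_1,q_2>2$. Suppose that, for some $\alpha_0,\alpha_\infty\in\R$ and $\beta_0,\beta_\infty\in[0,1]$,
\[
K\le Cr^{\alpha_0}V^{\beta_0}\ \text{a.e.\ near }0,\qquad K\le Cr^{\alpha_\infty}V^{\beta_\infty}\ \text{a.e.\ near }+\infty
\]
(with $V^0:=1$). Take $\gamma_0=2$, or any $\gamma_0>2$ such that $V\ge cr^{-\gamma_0}$ a.e.\ near $0$ for some $c>0$. Take $\gamma_\infty=2$, or any $\gamma_\infty<2$ such that $V\ge cr^{-\gamma_\infty}$ a.e.\ near $+\infty$. If
\begin{equation}\label{Eineq}
E(\alpha_0,\beta_0,\gamma_0,q_1)>0>E(\alpha_\infty,\beta_\infty,\gamma_\infty,q_2),
\end{equation}
then $(\mathbf{VKf})$ holds. Hence the conclusion of Theorem \ref{T:main} holds under $(\mathbf F_\infty)$ and one of $(\mathbf F_1)$, $(\mathbf F_2)$. If $\Omega$ is a ball or an exterior domain and $K$ is integrable near $\partial\Omega$, only the assumptions at $0$, respectively at $+\infty$, are needed.
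\end{corollary}

\begin{remark}\label{R:compare}\quad
\begin{enumerate}
\item The exponent $q_{**}(\alpha,\beta,\gamma)$ of \cite{BGR2} is the zero of $E(\alpha,\beta,\gamma,\cdot)$, and $E(\alpha,\beta,\gamma,2)=4(\alpha+(1-\beta)\gamma)$. So $q_1,q_2>2$ and \eqref{Eineq} are exactly the restrictions on the exponents in \cite[Theorem 1]{BGR2}.
\item The hypotheses of that theorem involve $f(t)$ only for $t\geq0$. With $\theta>2$, they imply $(\mathbf F_\infty)$ and one of $(\mathbf F_1)$, $(\mathbf F_2)$ for the odd extension of $f$. The theorem therefore follows from the case $k=0$ of Corollary \ref{C:power}. The same applies to \cite[Theorems 3 and 4]{BGR2}, whose proofs also use the integrability of $K$ near $\partial\Omega$.
\item Infinitely many solutions are found in \cite[Theorem 8(i)]{BGR2} if, in addition, $f$ is odd and $f(t)\geq c\min\{t^{q_1-1},t^{q_2-1}\}$ for $t>0$. Neither condition is needed here. The sublinear results of \cite{BGR2} are outside our scope.
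\end{enumerate}
\end{remark}

The number $2$ in $(\mathbf F_1)$ cannot be lowered, even within the class of potentials of \cite{BGR2}.

\begin{theorem}\label{T:sharp}
Let $\Omega=\R^N$ and $0<\theta<2$. There exist $V,K$ and an odd $f$ which satisfy $(\mathbf F_\infty)$, the assumptions of Corollary \ref{C:power} up to \eqref{Eineq} with $q_1=q_2=3$, and
\[
0<\theta F(t)\le f(t)t\qquad\text{for all }t\neq0,
\]
such that problem $(P_0)$ has no nonzero radial solution.
\end{theorem}

Condition $(\mathbf{VKf})$ is as weak as a compactness hypothesis can be, in the following sense. Denote by $X$ the space of the radial elements of $H^1_{0,V}(\Omega)$ that vanish for $|x|\notin J$.

\begin{proposition}\label{P:compact}
Let $f$ be odd, with $f(t)/t$ nondecreasing for $t>0$. Then $(\mathbf{VKf})$ holds if and only if $\int_\Omega K(|x|)F(u_n)\,dx\to0$ whenever $u_n\rightharpoonup0$ in $X$. In particular, for $f(t)=|t|^{q-2}t$ with $q>2$, it holds if and only if $X$ embeds compactly into $L^q(\Omega,K(|x|)dx)$.
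\end{proposition}

The limit in $(\mathbf{VKf})$ cannot be replaced by a bound in Theorem \ref{T:main}. Indeed, the expression is bounded for $-\triangle u=|u|^{4/(N-2)}u$ in a ball, where Pohozaev's identity excludes nonzero solutions.\smallskip

We now relate these results to the literature. The scheme of \cite{BGR2} has been carried over to other operators \cite{BZ,BGrR,BGR3}, which we do not consider. Many substitutes for the Ambrosetti--Rabinowitz condition are known. Typically they require $f(t)t-2F(t)$ to be quasi-monotone \cite{Je,LW,MS}, to diverge \cite{CM,FuS}, or to dominate a power of $f(t)/t$ \cite{DS}. Without such information, the monotonicity trick yields solutions only for almost every value of a parameter \cite{Je,GR}. For constant potentials, Pohozaev's identity allows weaker conditions \cite{BL}, and Theorem \ref{T:main} does not contain those results. We know of no earlier theorem for general $V,K$ that uses only a lower bound on $f(t)t-2F(t)$, even for $k=0$.

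Radial solutions with prescribed nodes were constructed variationally, for regular coefficients, in \cite{St,BW,CMT,LW}; see \cite{ACB} for a recent result with power weights and a power nonlinearity. They were obtained by shooting or by invariant manifolds in \cite{JK,MTW,FS,Ba}, where asymptotically power-like data provide a limit equation. No limit equation is available under our hypotheses.

Several of our tools are known. The function $d$ is of Otelbaev's type, and Proposition \ref{P:compact} is a variant of the one-dimensional embedding criteria of \cite{OO,Oi}. The change of variables in Lemma \ref{L:change} is a Liouville transformation based on the product of the principal solutions, as in \cite{DH,CS}. Lemmas \ref{L:elastic} and \ref{L:rotation} are versions of standard facts on superlinear equations (cf.\ \cite{Ha}), and the idea of intersecting two curves of decaying solutions goes back at least to \cite{JK}. The new step is Lemma \ref{L:key}. For $\theta=2$ the usual proof that Palais--Smale sequences are bounded breaks down. We use instead the classical integral invariant of Hamiltonian flows: the area swept by a curve of solutions varies at the rate $\frac12gu-G$, where $G$ is the primitive of $g$. Comparing this area at two different radii gives a uniform decay estimate.\smallskip

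Section \ref{S:ex} contains examples. In Section \ref{S:gen} we state the result for general $g$ and the theorem on ordinary differential equations behind it; both are proved in Section \ref{S:pfgen}. The statements of this introduction are proved in Section \ref{S:pf}. Two lemmas on the space $X$ are postponed to the Appendix.

\section{Examples}\label{S:ex}

We first give a nonlinearity of power growth that escapes the conditions recalled above. Let $\omega(\tau):=\max\{\sin\log\tau,0\}$ and
\[
F(t):=t^2\int_0^{|t|}\omega(\tau)\,d\tau .
\]
Then $ct^2\le|f(t)|\le3t^2$ for some $c>0$, and $f(t)t-2F(t)=|t|^3\omega(|t|)\geq0$. So Corollary \ref{C:power} applies to all the potentials admitted there for $q_1=q_2=3$. However, $f(t)t-2F(t)$ is unbounded and vanishes on a diverging sequence of intervals. Hence the Ambrosetti--Rabinowitz condition and the three kinds of substitutes all fail.

Next, let $\Omega=\R^N$, $V=1+r^{2-2N}$, and let $K$ be bounded. We have $d(r)\le C\min\{r^{N-1},1\}$, so $\nu$ is bounded, $d(r)\to0$ at the origin and $\nu(r)\to0$ at infinity. Thus $(\mathbf{VKf})$ follows from $(\mathbf f)$, with no growth restriction on $f$.

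Finally, let $\Omega=\R^N$ and $f(t)=|t|^{q-2}t$ with $2<q<2^*:=2N/(N-2)$. If $V=e^r$ and $K=e^{\kappa r}$, then $d(r)$ is comparable to $e^{-r/2}$ at infinity, and $(\mathbf{VKf})$ holds if and only if $\kappa\le(q+2)/4$. The assumptions of \cite{BGR2} require $\kappa\le1$. If $K=1$ and $V=\sum_{n\ge1}n^2\mathbf 1_{(n,n+n^{-2})}$, then $d$ is bounded and $(\mathbf{VKf})$ holds. Here the zeros of $V$ force $\beta_\infty=0$ and $\gamma_\infty=2$ in \eqref{Eineq}, hence $q_2>2^*$, so that \cite[Theorem 1]{BGR2} covers no pure power.

\section{One-dimensional approach and general results}\label{S:gen}

Assume $(\mathbf V)$ and let $g:\Or\times\R\to\R$ be a Carath\'eodory function with $g(\cdot,0)=0$. Set $G(r,t):=\int_0^tg(r,\tau)\,d\tau$ and $g^*(r,\tau):=\sup_{0<|t|\le\tau}|g(r,t)/t|$. We require:
\begin{itemize}
\item[$(g_1)$] $g^*(\cdot,\tau)\in L^1_{\mathrm{loc}}(J)$ for all $\tau>0$, and $g(r,t)=o(t)$ as $t\to0$ for a.e.\ $r\in J$;
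\item[$(g_2)$] for every $M>0$, $\ d(r)\int_{r-d(r)/2}^{r+d(r)/2}g^*(\rho,M\nu(r))\,d\rho\to0$ as $r\to a^+$ and as $r\to b^-$;
\item[$(g_3)$] there is a nonnegative $h_0\in L^1(J,r^{N-1}dr)$ such that $\frac12g(r,t)t-G(r,t)\ge-h_0(r)$ for a.e.\ $r\in J$ and all $t$;
\item[$(g_4)$] $G(r,t)/t^2\to+\infty$ as $|t|\to\infty$, for a.e.\ $r$ in some open subinterval of $J$.
\end{itemize}

\begin{theorem}\label{T:gen}
Under $(g_1)$--$(g_4)$, the conclusion of Theorem \ref{T:main} holds for problem $(P)$.
\end{theorem}

\begin{remark}
Assumption $(g_3)$ cannot be dropped, even if $\Omega$ is a ball and $V=0$. Take $(N-2)/2<\kappa<N-2$, $q:=2+2/\kappa<2^*$ and
\[
g(r,t):=\kappa|t|^{q-2}t\left(N-(\kappa+2)\min\{r^2|t|^{q-2},1\}\right).
\]
The ratio of $g$ to $|t|^{q-2}t$ lies between two positive constants, so $(g_1)$, $(g_2)$, $(g_4)$ hold. A radial solution is of class $C^2$ by elliptic regularity, and is determined by its value at the origin since $g$ is locally Lipschitz. If nonzero, it is thus one of the functions $\pm(\varepsilon^2+r^2)^{-\kappa/2}$, $\varepsilon>0$, which solve the equation by direct computation. None of them vanishes on $\partial\Omega$.
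\end{remark}

The reduction to one dimension rests on the next two lemmas, proved in the Appendix. Let $\sigma_N$ be the area of the unit sphere and $m(r):=\sigma_Nr^{N-1}$.

\begin{lemma}\label{L:point}
There is $c_N>0$ such that $|u(\rho)|\le c_N\nu(r)\|u\|$ for all $u\in X$, $r\in J$ and $|\rho-r|\le d(r)$.
\end{lemma}

\begin{lemma}\label{L:change}
\emph{(i)} If $v\in H^1_{0,V}(\Omega)$ is radial, then $v\mathbf 1_J\in X$. The functions with compact support in $J$ are dense in $X$.

\noindent\emph{(ii)} Given $r_0\in J$, there are a positive $\xi\in C^1(J)$ and a $C^1$ diffeomorphism $S:J\to\R$, with $S(r_0)=0$ and $S'=1/(m\xi^2)$, such that $y\mapsto\xi\,(y\circ S)$ is an isometry of $H^1(\R)$ onto $X$.
\end{lemma}

This isometry turns $(P)$ into an equation of the form
\begin{equation}\label{ode}
-y''+y=w(s,y)\,y,\qquad s\in\R,
\end{equation}
where $w$ is a Carath\'eodory function with $w(\cdot,0)=0$. Define
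\begin{gather*}
w^*(s,M):=\sup_{|y|\le M}|w(s,y)|,\qquad W(s,y):=\int_0^yw(s,t)\,t\,dt,\\
H(s,y):=\tfrac12w(s,y)y^2-W(s,y).
\end{gather*}
The hypotheses become:
\begin{itemize}
\item[$(w_1)$] for every $M>0$, $w^*(\cdot,M)\in L^1_{\mathrm{loc}}(\R)$ and $\int_s^{s+1}w^*(\sigma,M)\,d\sigma\to0$ as $|s|\to\infty$;
\item[$(w_2)$] there is a nonnegative $h\in L^1(\R)$ such that $H(s,y)\ge-h(s)$ for a.e.\ $s$ and all $y$;
\item[$(w_3)$] there is $\delta>0$ such that $W(s,y)/y^2\to+\infty$ as $|y|\to\infty$, for a.e.\ $s\in(-\delta,\delta)$.
\end{itemize}

\begin{theorem}\label{T:ode}
Under $(w_1)$--$(w_3)$, for every $k\ge0$ equation \eqref{ode} has a solution $y\in H^1(\R)\cap W^{2,1}_{\mathrm{loc}}(\R)$ which is positive near $-\infty$ and has exactly $k$ zeros, all simple.
\end{theorem}

\section{Proof of the general results}\label{S:pfgen}

Assume $(w_1)$--$(w_3)$ and fix $k\geq0$. For $y\neq0$, condition $(w_2)$ says that $w\ge2(W-h)/y^2$. It also says that $(W-h)/y^2$, whose $y$-derivative is $2(H+h)/y^3$, is nondecreasing in $|y|$ on each half-line. Hence, with $c:=w^*(\cdot,1)+2h\in L^1_{\mathrm{loc}}(\R)$,
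\begin{equation}\label{lower}
w(s,y)\ge-c(s)\ \text{ for all }y,\qquad\lim_{|y|\to\infty}w(s,y)=+\infty\ \text{ for a.e. }|s|<\delta .
\end{equation}

We call $y\in W^{2,1}(I)$ a \emph{perturbed solution} on a compact interval $I$ if
\[
y''=(1-p)y,\qquad p(s)=\chi(s)\,w(s,y(s))+e(s),
\]
for some measurable $\chi:I\to[0,1]$ and some $e$ with $\|e\|_{L^1(I)}\le1$. We write $\varrho_y:=(y^2+y'^2)^{1/2}$.

\begin{lemma}\label{L:elastic}
For every compact interval $I_0$ and every $R>0$ there is $L(I_0,R)$ with the following property. If $y$ is a perturbed solution on $I\subseteq I_0$ with at most $k$ interior zeros and $\min_I\varrho_y\le R$, then $\max_I\varrho_y\le L(I_0,R)$.
\end{lemma}

\pf{Proof} Suppose that $\varrho_y(s_0)\le R$ and that $y$ has no zero in $(s_0,s_1)\subseteq I$. By \eqref{lower}, $|y|''\le(1+c+|e|)|y|$ there, so
\[
|y(s)|\le R(1+|I_0|)+|I_0|\int_{s_0}^s(1+c+|e|)|y|\,d\sigma .
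\]
Gronwall's lemma gives $|y|\le L_1$ on $[s_0,s_1]$, where $L_1$ depends only on $I_0$ and $R$. Then $|y''|\le(1+w^*(\cdot,L_1)+|e|)L_1$, which bounds $y'$ as well. The same argument works to the left of $s_0$. After at most $k+1$ such steps in each direction, $I$ is exhausted.\eop

\begin{lemma}\label{L:rotation}
There is $R_k>0$ such that $\varrho_y(0)<R_k$ for every perturbed solution $y$ on $[-\delta,0]$, or on $[0,\delta]$, with $\chi=1$ and at most $k$ interior zeros.
\end{lemma}

\pf{Proof} Otherwise there are such solutions $y_n$, on the same interval $I$, with $\varrho_{y_n}(0)\to\infty$. Lemma \ref{L:elastic} gives $\min_I\varrho_{y_n}\to\infty$. Divide $I$ into $k+1$ equal parts. Along a subsequence, the interior $I'$ of one of them contains no zero of $y_n$.

We claim that $|y_n(s_0)|\to\infty$ for each $s_0\in I'$. If not, along a subsequence $|y_n(s_0)|$ is bounded and, say, $|y_n|'(s_0)\to-\infty$; if the limit is $+\infty$ we argue to the left of $s_0$. For $s>s_0$ in $I'$,
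\[
0<|y_n(s)|\le|y_n(s_0)|+|y_n|'(s_0)(s-s_0)+\delta\int_{s_0}^s(1+c+|e_n|)|y_n|\,d\sigma .
\]
If we drop the negative term, Gronwall's lemma shows that the integral is bounded. Hence the right-hand side tends to $-\infty$, which is absurd.

Now take $0\ne\eta\in C_c^\infty(I')$ and $v_n:=y_n'/y_n$. Since $p_n=1-v_n^2-v_n'$,
\[
\int p_n\eta^2\,ds=\int\left(\eta^2-v_n^2\eta^2+2v_n\eta\eta'\right)ds\le\int\left(\eta^2+\eta'^2\right)ds .
\]
So $\int w(s,y_n)\eta^2ds$ is bounded above. This contradicts the claim, \eqref{lower} and Fatou's lemma.\eop

\begin{lemma}\label{L:cone}
Let $y''=(1-p)y$ on $(-\infty,s_1]$, where $\int_{s-1}^s|p|\le\frac15$ for all $s\le s_1$. If $y=\lambda e^s$ near $-\infty$ with $\lambda>0$, then $y>0$ and $y'/y>\frac12$ on $(-\infty,s_1]$.
\end{lemma}

\pf{Proof} The function $v:=y'/y$ equals $1$ near $-\infty$. As long as $v\geq\frac12$, $y$ is positive and increasing, and $v'=1-v^2-p$. If $v$ reached $\frac12$, there would be an interval, of length $l$ say, on which $\frac12\le v\le\frac34$ and $v$ goes from $\frac34$ to $\frac12$. Integration over it would give $-\frac14\ge\frac7{16}l-\frac15(l+1)$, which is false.\eop

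We next approximate \eqref{ode} by smooth equations that are linear outside a compact set. For integers $j>\delta$ put $L_j:=\max\{j,L([-j,j],R_k)\}$ and
\[
\chi_j(s,y):=\mathbf 1_{(-j,j)}(s)\,\zeta(y/L_j),
\]
where $\zeta\in C_c(\R;[0,1])$ is even and equals $1$ on $[-1,1]$. The function $\chi_jw$ belongs to $L^1((-j,j);C_0(\R\setminus\{0\}))$, where finite sums of products of test functions are dense. So we can choose $w_j\in C_c^\infty((-j,j)\times(\R\setminus\{0\}))$ such that
\begin{equation}\label{approx}
e_j(s):=\sup_y\left|w_j(s,y)-\chi_j(s,y)w(s,y)\right|\quad\text{satisfies}\quad\|e_j\|_{L^1(\R)}\le\frac1{10L_j^2}.
\end{equation}
The solutions of
\begin{equation}\label{odej}
-y''+y=w_j(s,y)\,y
\end{equation}
are global, depend smoothly on their data, and are perturbed solutions on every compact interval. Define $H_j$ from $w_j$ as $H$ was defined from $w$. Then
\begin{equation}\label{Hj}
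H_j(s,y)\ge-h(s)-L_j^2e_j(s)\qquad\text{for a.e. }|s|<j\text{ and all }|y|\le L_j .
\end{equation}

For a nonzero solution of \eqref{odej} we write $y=\varrho\sin\varphi$, $y'=\varrho\cos\varphi$, with $\varrho>0$ and $\varphi$ continuous and real valued. The evolution from one time to another is a diffeomorphism of the half-plane $\{(\varphi,\varrho):\varrho>0\}$. At the zeros of $y$ we have $\varphi'=1$, so the multiples of $\pi$ are crossed only upwards. Set
\[
\Theta:=(k+1)\pi,\qquad D:=[0,\Theta]\times[0,R_k].
\]

\begin{lemma}\label{L:exit}
Let $-j\le s_1\le-\delta$. If a nonzero solution of \eqref{odej} satisfies $0<\varphi(s_1)<\pi$, $\varphi(0)\le\Theta$ and $\varrho(0)\le R_k$, then $|y|\le L_j$ on $[s_1,0]$, $\varphi(0)>0$ and $\varrho(0)<R_k$.
\end{lemma}

\pf{Proof} The angle stays positive, and $y$ has at most $k$ zeros in $(s_1,0)$. Lemma \ref{L:elastic} gives $|y|\le L_j$. Thus $\chi_j(s,y(s))=1$ on $[-\delta,0]$, and Lemma \ref{L:rotation} applies.\eop

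For $\lambda\geq0$ let $y_\lambda$ be the solution of \eqref{odej} equal to $\lambda e^s$ for $s\le-j$. Let $(\varphi_\lambda,\varrho_\lambda)$ be its polar coordinates, with $\varphi_\lambda=\pi/4$ for $s\le-j$. For small $\lambda$ we have $y_\lambda=\lambda e^s$ on all of $(-\infty,0]$. Setting $\varphi_0:=\pi/4$, we thus obtain coordinates that are smooth in $(\lambda,s)\in[0,\infty)\times(-\infty,0]$.

The evolution is a homeomorphism of the phase plane, so $\varrho_\lambda(0)\to\infty$ as $\lambda\to\infty$. Let $\lambda^*$ be the first $\lambda$ for which $\varphi_\lambda(0)=\Theta$ or $\varrho_\lambda(0)=R_k$. By Lemma \ref{L:exit}, the arc
\begin{equation}\label{arc}
\lambda\in[0,\lambda^*]\mapsto(\varphi_\lambda(0),\varrho_\lambda(0))
\end{equation}
joins $(\pi/4,0)$ to the side $\{\varphi=\Theta\}$ through the interior of $D$. The next lemma is the heart of the proof.

\begin{lemma}\label{L:key}
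There is $A\geq\delta$, independent of $j$, such that $y_\lambda>0$ and $y_\lambda'/y_\lambda>\frac14$ on $(-\infty,-A]$ for all $0<\lambda\le\lambda^*$.
\end{lemma}

\pf{Proof} We use Green's formula in the following form. Let $(\varphi(\lambda),\varrho(\lambda))$, $0\le\lambda\le\bar\lambda$, be an injective piecewise $C^1$ arc such that $\varrho(0)=0$, $\varrho(\lambda)>0$ for $\lambda>0$, and $\varphi(\lambda)<\varphi(\bar\lambda)$ for $\lambda<\bar\lambda$. Close it by the segments from its last point to $(\varphi(\bar\lambda),0)$ and from there to its first point. This gives a Jordan curve, run clockwise, and its interior $B$ satisfies
\begin{equation}\label{green}
\frac12\int_0^{\bar\lambda}\varrho^2\,\frac{d\varphi}{d\lambda}\,d\lambda=\iint_B\varrho\,d\varrho\,d\varphi .
\end{equation}

Put $\vartheta_1:=\operatorname{arccot}\frac12$ and $\vartheta_2:=\operatorname{arccot}\frac14$, so that $\frac\pi4<\vartheta_1<\vartheta_2<\frac\pi2$. Fix $R>0$ with
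\begin{equation}\label{R}
\tfrac12(\vartheta_2-\vartheta_1)R^2>\tfrac12\Theta R_k^2+\|h\|_{L^1}+1 .
\end{equation}
By $(w_1)$ there is $A\ge\delta$ such that $\int_Iw^*(s,R)\,ds\le\frac1{10}$ for every unit interval $I\subset\{|s|\ge A\}$.

Suppose that the assertion fails for this $A$ and some $j$. Then there is a first time $s_1\in(-j,-A]$ at which $\max_{0\le\lambda\le\lambda^*}\varphi_\lambda(s_1)=\vartheta_2$. Let $\lambda_1\le\lambda^*$ be the smallest $\lambda$ with $\varphi_\lambda(s_1)=\vartheta_2$.\smallskip

\emph{Step 1: the area at time $s_1$ is large.} For $0<\lambda\le\lambda^*$ and $s\le s_1$ we have $0<\varphi_\lambda(s)<\pi/2$, so $y_\lambda$ is positive and increasing on $(-\infty,s_1]$. If $\varrho_\lambda(s_1)\le R$, it follows that $y_\lambda\le R$ there, and hence $|w_j(s,y_\lambda)|\le w^*(s,R)+e_j(s)$. By \eqref{approx} and Lemma \ref{L:cone}, $\varphi_\lambda(s_1)<\vartheta_1$.

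Therefore the arc $(\varphi_\lambda(s_1),\varrho_\lambda(s_1))$, $0\le\lambda\le\lambda_1$, avoids the rectangle $[\vartheta_1,\vartheta_2]\times[0,R]$. The interior of this rectangle is connected, misses the Jordan curve associated with the arc, and lies just above its horizontal segment. So it is contained in $B$, and \eqref{green} gives
\begin{equation}\label{large}
\frac12\int_0^{\lambda_1}\varrho_\lambda(s_1)^2\,\partial_\lambda\varphi_\lambda(s_1)\,d\lambda\ge\frac12(\vartheta_2-\vartheta_1)R^2 .
\end{equation}

\emph{Step 2: a modified curve.} We continue this arc radially, which adds no area. Put $z_\lambda:=y_\lambda$ for $\lambda\le\lambda_1$. For $\lambda>\lambda_1$ let $z_\lambda$ be the solution of \eqref{odej} with
\[
(z_\lambda,z_\lambda')(s_1)=\frac\lambda{\lambda_1}\,(y_{\lambda_1},y_{\lambda_1}')(s_1),
\]
and give it the angle $\vartheta_2$ at $s_1$. Denote the polar coordinates of $z_\lambda$ by $(\tilde\varphi_\lambda,\tilde\varrho_\lambda)$. By the choice of $\lambda_1$, the map $\lambda\mapsto(\tilde\varphi_\lambda(s),\tilde\varrho_\lambda(s))$ is injective for $s=s_1$, hence also for $s=0$. Moreover $\tilde\varrho_\lambda(0)\to\infty$ as $\lambda\to\infty$.

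Let $\lambda_2$ be the first $\lambda$ for which $\tilde\varphi_\lambda(0)=\Theta$ or $\tilde\varrho_\lambda(0)=R_k$. Since $\lambda_1\le\lambda^*$, we have $\lambda_2\ge\lambda_1$. By Lemma \ref{L:exit}, the arc $(\tilde\varphi_\lambda(0),\tilde\varrho_\lambda(0))$, $0\le\lambda\le\lambda_2$, lies in $D$ and ends on $\{\varphi=\Theta\}$, and $|z_{\lambda_2}|\le L_j$ on $[s_1,0]$. Define
\[
\mathcal A(s):=\frac12\int_0^{\lambda_2}\tilde\varrho_\lambda^2\,\partial_\lambda\tilde\varphi_\lambda\,d\lambda=\frac12\int_0^{\lambda_2}\left(z_\lambda'\,\partial_\lambda z_\lambda-z_\lambda\,\partial_\lambda z_\lambda'\right)d\lambda .
\]
At time $s_1$ the angle is constant for $\lambda\geq\lambda_1$, so \eqref{large} applies. At time $0$ we use \eqref{green} with $B\subseteq D$. This gives
\begin{equation}\label{two}
\mathcal A(s_1)\ge\tfrac12(\vartheta_2-\vartheta_1)R^2,\qquad\mathcal A(0)\le\tfrac12\Theta R_k^2 .
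\end{equation}

\emph{Step 3: the area cannot decrease much.} Write $n(s,y):=w_j(s,y)y$, so that $z_\lambda''=z_\lambda-n(s,z_\lambda)$ and $\partial_yH_j=\frac12(y\,\partial_yn-n)$. Since $z_0=0$,
\begin{align*}
\mathcal A'(s)&=\frac12\int_0^{\lambda_2}\left(z_\lambda''\,\partial_\lambda z_\lambda-z_\lambda\,\partial_\lambda z_\lambda''\right)d\lambda\\
&=\int_0^{\lambda_2}\partial_yH_j(s,z_\lambda)\,\partial_\lambda z_\lambda\,d\lambda=H_j(s,z_{\lambda_2}(s)).
\end{align*}
By \eqref{Hj} and \eqref{approx}, $\mathcal A(0)\ge\mathcal A(s_1)-\|h\|_{L^1}-1$. Together with \eqref{two}, this contradicts \eqref{R}.\eop

\pf{Proof of Theorem \ref{T:ode}} The substitution $\hat y(s):=(-1)^ky(-s)$ preserves the form of the equations, all the hypotheses, and the constants $R_k,L_j,A$. In polar coordinates it reads $\hat\varphi(s)=\Theta-\varphi(-s)$, $\hat\varrho(s)=\varrho(-s)$. We may therefore repeat the above construction with the solutions of \eqref{odej} equal to $(-1)^k\lambda e^{-s}$ for $s\ge j$, whose angle there is $\Theta-\pi/4$. At time $0$ they describe an arc that joins $(\Theta-\pi/4,0)$ to the side $\{\varphi=0\}$ through the interior of $D$.

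Since $\pi/4<\Theta-\pi/4$, the endpoints of this arc and of \eqref{arc} alternate along $\partial D$. Hence the arcs meet, at a point with $\varrho>0$. That point determines a solution of \eqref{odej}, which we call $Y_j$, whose angle goes from $\pi/4$ to $\Theta-\pi/4$. So $Y_j$ has exactly $k$ zeros. Moreover $\varrho_{Y_j}(0)\le R_k$ and, by Lemma \ref{L:key},
\begin{equation}\label{tails}
Y_j>0,\ \ \frac{Y_j'}{Y_j}>\frac14\ \text{ on }(-\infty,-A],\qquad(-1)^kY_j>0,\ \ \frac{Y_j'}{Y_j}<-\frac14\ \text{ on }[A,\infty).
\end{equation}
With $L:=L([-A,A],R_k)$, Lemma \ref{L:elastic} and \eqref{tails} give
\begin{equation}\label{decay}
|Y_j(s)|\le L\min\left\{1,e^{-(|s|-A)/4}\right\}\qquad\text{for all }s\in\R .
\end{equation}
Thus $|Y_j''|\le(1+w^*(\cdot,L)+e_j)L$, where $\|e_j\|_{L^1}\to0$. By the Ascoli--Arzel\`a theorem, a subsequence converges in $C^1_{\mathrm{loc}}(\R)$ to some $y$. By dominated convergence, $y$ solves \eqref{ode}. It satisfies \eqref{decay}, and the inequality $|y'(s)|\le|y(s+1)-y(s)|+\int_s^{s+1}|y''|$ together with $(w_1)$ shows that $y'$ decays exponentially too. Hence $y\in H^1(\R)$.

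Suppose that $y=0$. Then $M_j:=\sup|Y_j|\to0$ by \eqref{decay}. By $(w_1)$ for large $|s|$, and by dominated convergence for bounded $s$, we get $\sup_s\int_{s-1}^sw^*(\sigma,M_j)\,d\sigma\to0$. For large $j$, Lemma \ref{L:cone} then yields $Y_j'(A)/Y_j(A)>\frac12$, against \eqref{tails}.

So $y$ is a nonzero solution of a linear equation with locally integrable coefficient, and its zeros are simple. By \eqref{tails} it does not change sign for $s<-A$ or for $s>A$. Hence it has no zeros there, and it is positive for $s<-A$. On $[-A-1,A+1]$, the $C^1$ convergence shows that $y$ and $Y_j$ have the same number of zeros for large $j$, namely $k$.\eop

\pf{Proof of Theorem \ref{T:gen}} Apply Lemma \ref{L:change} with $r_0$ in the interval of $(g_4)$. For $s=S(r)$ and $y\neq0$ put
\[
w(s,y):=m(r)^2\xi(r)^3\,\frac{g(r,\xi(r)y)}y,\qquad w(s,0):=0 .
\]
By $(g_1)$, $w$ is a Carath\'eodory function. With $t=\xi y$ we have
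\[
w^*(s,M)\,ds=m\xi^2g^*(r,M\xi)\,dr,\qquad W=m^2\xi^2G(r,t),\qquad H\,ds=m\left(\tfrac12gt-G\right)dr .
\]
Hence $(g_3)$ and $(g_4)$ give $(w_2)$ and $(w_3)$, and $(g_1)$ gives $w^*(\cdot,M)\in L^1_{\mathrm{loc}}$.

To complete the proof of $(w_1)$, apply Lemma \ref{L:point} to $u=\xi e^{-|S-S(\rho)|}$, which has norm $\sqrt2$. We get $\xi(\rho)\le\sqrt2\,c_N\nu(r)$ for $|\rho-r|\le d(r)$. Since $d(r)\le r/2$, it follows that $m\xi^2\le Cd(r)$ on that interval, and
\[
S\left(r+\tfrac12d(r)\right)-S(r)\ge\frac1{2C},
\]
where $C$ depends only on $N$. Therefore $S^{-1}([s,s+1])$ is covered by at most $2C+1$ consecutive intervals $[r_i,r_i+d(r_i)/2]$ with $S(r_i)\in[s,s+1]$, and
\[
\int_s^{s+1}w^*(\sigma,M)\,d\sigma\le C\sum_id(r_i)\int_{r_i}^{r_i+d(r_i)/2}g^*\left(\rho,\sqrt2\,c_NM\nu(r_i)\right)d\rho .
\]
As $s\to\pm\infty$ the $r_i$ tend to an endpoint of $J$, so $(g_2)$ yields $(w_1)$.

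Let $y$ be given by Theorem \ref{T:ode} and let $u:=\xi\,(y\circ S)\in X$. Since $\max_I\eta^2\le2\|\eta\|^2_{H^1(I)}$ on unit intervals $I$, every $p\geq0$ satisfies
\begin{equation}\label{form}
\int_\R p\,\eta^2\,ds\le2\,\|\eta\|_{H^1(\R)}^2\,\sup_s\int_s^{s+1}p\qquad\text{for all }\eta\in H^1(\R).
\end{equation}
By $(w_1)$, the functional $\eta\mapsto\int w(s,y)y\eta\,ds$ is thus absolutely convergent and continuous on $H^1(\R)$, and \eqref{ode} can be tested with any $\eta\in H^1(\R)$. In the original variables, this is \eqref{weak} for $v\in X$.

For a general $v\in H^1_{0,V}(\Omega)$, let $\bar v$ be its spherical mean. Then $\bar v\mathbf 1_J$ and $\overline{|v|}\mathbf 1_J$ belong to $X$ by Lemma \ref{L:change}(i). The functions $u$ and $g(|x|,u)$ are radial and vanish for $|x|\notin J$. So $\int|g(|x|,u)v|\,dx=\int|g(|x|,u)|\,\overline{|v|}\mathbf 1_J\,dx<\infty$, and neither side of the identity in \eqref{weak} changes if $v$ is replaced by $\bar v\mathbf 1_J$. Hence $u_k^+:=u$ is a solution with the required properties. Applying this to $-g(r,-t)$ and changing sign, we get $u_k^-$.\eop

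\section{Proof of the results for problem $(P_0)$}\label{S:pf}

\pf{Proof of Theorem \ref{T:main}} Apply Theorem \ref{T:gen} to $g=Kf$, for which $g^*=Kf^*$. Conditions $(g_1)$, $(g_2)$, $(g_4)$ follow from $(\mathbf K)$, $(\mathbf f)$, $(\mathbf{VKf})$ and $(\mathbf F_\infty)$. Condition $(g_3)$ holds with $h_0=0$ under $(\mathbf F_1)$, and with $h_0$ a multiple of $K$ under $(\mathbf F_2)$.\eop

\pf{Proof of Corollary \ref{C:power}} At an endpoint of $J$ lying in $(0,+\infty)$, $K$ is integrable and $d,\nu\to0$, so the limit in $(\mathbf{VKf})$ is zero. Consider then $a=0$ or $b=+\infty$, and let $\alpha,\beta,\gamma,q$ be the corresponding exponents. Near this endpoint we have $d=d(r)\le Cr^{\gamma/2}$. For $\gamma=2$ this is because $d\le r/2$; otherwise it follows from $1\ge d\int_{r-d}^{r+d}V\ge c'd^2r^{-\gamma}$. By H\"older's inequality,
\[
d\int_{r-d}^{r+d}K\le Cr^\alpha d^{2-\beta}\left(\int_{r-d}^{r+d}V\right)^\beta\le Cr^\alpha d^{2-2\beta}.
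\]
Since $f^*(\tau)\le C\tau^{q-2}$, the expression in $(\mathbf{VKf})$ is at most
\[
C_M\,r^{\alpha-(N-1)(q-2)/2}\,d^{\,2-2\beta+(q-2)/2}\le C_M'\,r^{E(\alpha,\beta,\gamma,q)/4},
\]
because the exponent of $d$ is positive. By \eqref{Eineq} this tends to zero.\eop

\pf{Proof of Proposition \ref{P:compact}} Assume $(\mathbf{VKf})$. The proof of Theorem \ref{T:gen} derived $(w_1)$ from $(g_1)$ and $(g_2)$ alone, so $(w_1)$ holds. If $u_n\rightharpoonup0$ in $X$, the corresponding $y_n$ tend to zero weakly in $H^1(\R)$ and locally uniformly, and $|y_n|\le M$ for some $M$. Thus
\[
0\le\int_\Omega KF(u_n)\,dx=\int_\R W(s,y_n)\,ds\le\frac12\int_\R w^*(s,M)y_n^2\,ds\to0,
\]
since the tails of the last integral are uniformly small by \eqref{form} and $(w_1)$.

Conversely, fix $M>0$ and set $u_r(\rho):=4M\nu(r)\max\{1-|\rho-r|/d(r),0\}$. By the definition of $d$, $\|u_r\|\le CM$. As $r$ tends to $a$ or to $b$, the support of $u_r$ leaves every compact subset of $J$, so $u_r\rightharpoonup0$ by Lemma \ref{L:change}(i). We have $u_r\ge2M\nu(r)$ for $|\rho-r|\le d(r)/2$, and $F(2t)\ge tf(t)=t^2f^*(t)$ for $t>0$. Hence
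\[
\int_\Omega KF(u_r)\,dx\ge c\,M^2f^*(M\nu(r))\,d(r)\int_{r-d(r)/2}^{r+d(r)/2}K\,d\rho
\]
with $c=c(N)>0$, and $(\mathbf{VKf})$ follows.\eop

\pf{Proof of Theorem \ref{T:sharp}} The example is built on the explicit travelling front of the cubic bistable (Nagumo) equation. Put $n:=N-2$, take $\mu>n$ and let $\Lambda:=\mu(\mu-n)$. Define
\begin{gather*}
V(r):=\frac\Lambda{r^2},\qquad K(r):=\begin{cases}\frac{\mu-n}{3\mu^2}\,r^\mu&\text{if }r<1,\\ r^{-2}&\text{if }r\ge1,\end{cases}\\
f(t):=\mu\,t|t|\left(3\mu-n-2\mu\min\{|t|,1\}\right).
\end{gather*}
Then $\Lambda t^2\le f(t)\le3\mu^2t^2$ for $t\geq0$, so $(\mathbf f)$ and $(\mathbf F_\infty)$ hold. Inequalities \eqref{Eineq} hold because $E(\mu,0,2,3)=4\mu-2N+12>0$ and $E(-2,0,2,3)=4-2N<0$. For $0<t\le1$,
\[
\frac{f(t)t}{F(t)}=3\,\frac{3\mu-n-2\mu t}{3\mu-n-\frac32\mu t}\ge\frac{6(\mu-n)}{3\mu-2n}=:\theta_\mu .
\]
For $t\ge1$ the derivative of $f(t)t-\theta_\mu F(t)$ is $(3-\theta_\mu)\Lambda t^2>0$. Since $\theta_\mu\to2$ as $\mu\to\infty$, we can fix $\mu$ with $\theta_\mu\geq\theta$, and then $0<\theta F(t)\le f(t)t$ for $t\ne0$.

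Suppose that $u$ is a nonzero radial solution. Its profile is of class $C^1$ on $(0,\infty)$ and satisfies $|u(r)|\le Cr^{-n/2}$ (see \eqref{ni} below). Since $f$ is locally Lipschitz, $u$ has no double zero. For $\tau:=\log r\ge0$ the equation reads
\[
u_{\tau\tau}+nu_\tau-\Lambda u+f(u)=0 .
\]
As $\tau\to\infty$ we have $u\to0$, hence also $u_\tau\to0$. The origin is a saddle of this autonomous equation, with eigenvalues $-\mu$ and $\mu-n$, so exactly two nonconstant orbits tend to it. Substitution shows that the solutions of $u_\tau=-\mu u(1-u)$ with values in $(0,1)$ form one of these orbits; their opposites form the other. Up to a change of sign, we therefore have
\[
u_1:=u(1)\in(0,1),\qquad-\mu u_1<u'(1)<0 .
\]

We now follow $u$ towards the origin. The function $\psi:=r^{\mu-n}$ solves $-\triangle\psi+V\psi=0$. So $Z:=-r^{2\mu-n+1}(u/\psi)'$ satisfies
\[
Z'=r^{\mu+1}Kf(u),\qquad(\mu-n)u_1<Z(1)<(2\mu-n)u_1 .
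\]
Let $(r_*,1]$ be the largest interval on which $Z>0$. There $u/\psi$ is decreasing, so $u>0$ and $Z\le Z(1)$. Integration gives $u/\psi\le u_1r^{n-2\mu}$, that is, $u\le u_1r^{-\mu}$. Consequently, for $r_*<r\le1$,
\[
Z(1)-Z(r)\le(\mu-n)u_1^2\int_0^1\rho\,d\rho\le\tfrac12(\mu-n)u_1 .
\]
Thus $r_*=0$ and $Z\geq\frac12(\mu-n)u_1$ on $(0,1]$. Integrating once more, we find $u\ge cr^{-\mu}$ near $0$ with $c>0$. This contradicts $|u|\le Cr^{-n/2}$.\eop

\section{Appendix}

Here we prove Lemmas \ref{L:point} and \ref{L:change}. Let $v\in H^1_{0,V}(\Omega)$ be radial, extended by zero outside $\Omega$. Its profile lies in $H^1_{\mathrm{loc}}(0,\infty)$ and satisfies Ni's inequality
\begin{equation}\label{ni}
|v(r)|\le C\,r^{-(N-2)/2}\,\|v\|,\qquad C=C(N)
\end{equation}
(see e.g.\ the Appendix of \cite{BGR2}). Moreover $v$ vanishes at every endpoint of $J$ that lies in $(0,\infty)$. Indeed, such a point is either an endpoint of $\Or$, or a point near which $V$ is not integrable; in the second case a nonzero value would make $\int Vv^2dx$ infinite.\bigskip

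\pf{Proof of Lemma \ref{L:point}} Write $d=d(r)$ and $I=[r-d,r+d]\subseteq[r/2,3r/2]$. One of the two constraints in the definition of $d$ is an equality. If $d\int_IV=1$, then $\min_Iu^2\le d\int_IVu^2$, and so
\[
\max_Iu^2\le2d\int_IVu^2\,d\rho+4d\int_Iu'^2\,d\rho\le Cd\,r^{1-N}\|u\|^2 .
\]
If $2d=b-r$, or if $2d=r-a$ and $a\ge r/4$, then $u$ vanishes at a point of $[r/4,\infty)$ within distance $3d$ of every point of $I$. Hence $\max_Iu^2\le3d\int_{r/4}^\infty u'^2d\rho\le Cd\,r^{1-N}\|u\|^2$. In the remaining case $d\ge3r/8$, and the estimate follows from \eqref{ni}.\eop

\pf{Proof of Lemma \ref{L:change}} (i) The truncations
\[
\mathbf 1_J\operatorname{sgn}(v)\min\left\{\max\{|v|-\varepsilon,0\},1/\varepsilon\right\}
\]
converge to $v\mathbf 1_J$ in the norm $\|\cdot\|$ as $\varepsilon\to0$, by dominated convergence. They are bounded, and they vanish near $b$, and also near $a$ if $a>0$. If $a=0$, we multiply them by a standard cut-off vanishing for $r<\tau$. Its gradient has squared $L^2$ norm $O(\tau^{N-2})$, so the error tends to zero with $\tau$. Thus $v\mathbf 1_J$ is a limit of $H^1$ functions with compact support in $J$. These belong to $X$, and both assertions follow.

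(ii) Let $u_0\in X$ be such that $(u_0\mid v)=v(r_0)$ for all $v\in X$. Then $\omega:=u_0(r_0)=\|u_0\|^2>0$, and testing with the negative part of $u_0$ gives $u_0\ge0$. On each side of $r_0$ the function $u_0$ solves
\[
\mathcal Lu:=-(mu')'+mVu=0,
\]
and $mu_0'$ has the jump $-1$ at $r_0$. A zero of $u_0$ in $J$ would be double, so $u_0>0$ in $J$.

Let $\psi_1$ and $\psi_2$ be the solutions of $\mathcal Lu=0$ on $J$ that agree with $u_0$ on $(a,r_0]$ and on $[r_0,b)$ respectively. On $[r_0,b)$ the solution $\psi_1-u_0$ starts from zero with positive slope, so it stays positive because $V\geq0$. The same holds for $\psi_2-u_0$ to the left of $r_0$. Hence $\psi_1,\psi_2>0$, and their Wronskian is $m(\psi_1'\psi_2-\psi_1\psi_2')=\omega$. Set
\[
S:=\frac12\log\frac{\psi_1}{\psi_2},\qquad\xi:=\left(\frac{2\psi_1\psi_2}\omega\right)^{1/2}.
\]
Then $S(r_0)=0$, $S'=1/(m\xi^2)$, $\psi_1=\sqrt{\omega/2}\,\xi e^S$ and $u_0=\sqrt{\omega/2}\,\xi e^{-|S|}$. From $0=\xi\mathcal L(\xi e^S)=e^S(\xi\mathcal L\xi-S')$ we get $\xi\mathcal L\xi=S'$. So, for $y\in H^1$ with compact support in $S(J)$, an integration by parts gives
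\[
\|\xi\,(y\circ S)\|^2=\int_J\left(m\xi^2\left((y\circ S)'\right)^2+(y\circ S)^2\,\xi\mathcal L\xi\right)dr=\int_{S(J)}\left(y'^2+y^2\right)ds .
\]
By (i), and since both norms control point values, $y\mapsto\xi\,(y\circ S)$ is an isometry of $H^1_0(S(J))$ onto $X$. As $u_0\in X$, the function $e^{-|s|}$ belongs to $H^1_0(S(J))$. Therefore $S(J)$ has no finite endpoint, that is, $S(J)=\R$.\eop

\end{document}
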